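\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Mb}{\overline{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Elliptic tails and the slope of $\overline{M}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande's slope bound $\frac{60}{g+4}$ is deduced from classical
properties of modular forms of genus $1$ and $2$, without intersection
theory on the moduli space of curves.
\end{abstract}


\maketitle

\section{Slope}
Fix $g\geq 2$. Moduli spaces are taken as stacks over $\C$. Write $\E$
for the Hodge bundle, $\lambda$ for $\det\E$ and for its class, and
$\delta_i$ for the class of the boundary divisor $\Delta_i\subset\Mb_g$.
Suppose $D$ is an effective divisor with
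$$[D]=\alpha\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}\beta_i\delta_i\,,
\qquad \alpha,\beta_i\in\mathbb{Q}_{>0}.$$
We give an elementary proof of the inequality
$\frac{\alpha}{\beta_0}\geq\frac{60}{g+4}$ of \cite{P}.

For $N$ sufficiently divisible, $N(D+\sum\beta_i\Delta_i)$ is the divisor
of a nonzero section of $\lambda^a$, where $a=N\alpha$ is a multiple of
$5$. The section vanishes to order at least $b=N\beta_0$ on $\Delta_0$.
Let $F$ be its pull-back to $\Mb_{g,1}$.

A {\em flag curve} consists of a rational spine, which carries the marked
point, and $g$ elliptic tails. Such curves form the stratum
$$Z_g=\Mb_{0,g+1}\times(\Mb_{1,1})^g\longrightarrow\Mb_{g,1}.$$
We will show that the multiplicity $m$ of $F$ along $Z_g$ satisfies
\begin{equation}\label{main}
g(12b-a)\ \leq\ m\ \leq\ \binom{g}{2}\cdot\frac{2a}{5}\,.
\end{equation}
Each tail contributes $12b-a$ on the left, and each pair of tails
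contributes $\frac{2a}{5}$ on the right. The slope bound is the
inequality between the outer terms.

\section{Leading coefficients}\label{lead}
Let $S\to\Mb_{g,1}$ be a gluing map which creates $r$ nodes, where $S$ is
a product of moduli spaces of stable curves. At a point of $S$, the
deformation space of the glued curve has coordinates
$(t_1,\dots,t_r,y)$ in which $t_i$ smooths the $i$th node and
$S=\{t=0\}$. On $S$, the differential $dt_i$ frames the tensor product
$T_i$ of the cotangent lines to the two branches at that node
\cite[Chapters XI and XIII]{ACG}. In a local frame of $\lambda$, expand
$$F=\sum_n f_n(y)\,t^n,\qquad t^n=t_1^{n_1}\cdots t_r^{n_r}.$$

Order the exponents componentwise, and call $n$ {\em minimal} if it is a
minimal element of $\{n: f_n\neq0\}$. Equivalently, $f_n\neq0$ and
$$F\equiv f_n\,t^n \mod (t_1^{n_1+1},\dots,t_r^{n_r+1}).$$
A change of coordinates multiplies each $t_i$ by a unit, so it preserves
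this ideal. Modulo the ideal, a product $h\,t^n$ depends only on $h|_S$.
Minimality is therefore independent of the coordinates and the frame. By
the identity theorem, it is also independent of the point of the
connected stack $S$. For minimal $n$, the expressions $f_n\,(dt)^n$ thus
glue to a nonzero section
\begin{equation}\label{coef}
f_n\in H^0\big(S,\ \lambda^a\otimes T_1^{n_1}\otimes\cdots\otimes
T_r^{n_r}\big).
\end{equation}

\section{Genus 2}
The Torelli map identifies $\Mb_2\setminus\Delta_0$ with the moduli space
$A_2=[\mathbb{H}_2/\Sp_4(\mathbb{Z})]$ of principally polarized abelian
surfaces. We use two classical facts.
\begin{enumerate}
\item[(i)] Igusa's form $\chi_{10}$ is a section of $\lambda^{10}$ whose
divisor on $A_2$ is $2\Delta_1$ \cite{I,G}.
\item[(ii)] For $j\geq0$ and $k<0$, the bundle
$\Sym^j\E\otimes\lambda^k$ has no nonzero holomorphic section on $A_2$
\cite{Fr,G}.
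\end{enumerate}

For completeness, we recall why (ii) holds. A section is a holomorphic
function $Q(\tau,v)$ on $\mathbb{H}_2\times\C^2$, homogeneous of degree
$j$ in $v$, which is fixed by $\Sp_4(\mathbb{Z})$ under
$$(Q|\gamma)(\tau,v)=(\det J)^{-k}\,Q(\gamma\tau,{}^tJ^{-1}v).$$
Here $J=J(\gamma,\tau)$ is the usual $2\times2$ automorphy factor. For
every $\gamma\in\Sp_4(\mathbb{Q})$, the form $Q|\gamma$ is fixed by a
congruence subgroup, so its coefficients are bounded on
$\operatorname{Im}\tau\geq I$ by Koecher's principle. Hence
$$z\mapsto(Q|\gamma)\big(\operatorname{diag}(z,\sqrt{-1}),(0,1)\big)$$
is an elliptic modular form of weight $k<0$ for a congruence subgroup,
holomorphic at all cusps. It is therefore zero. Since
$\Sp_4(\mathbb{Q})$ is dense in $\Sp_4(\mathbb{R})$, which acts
transitively on $\mathbb{H}_2\times\mathbb{P}^1$, we get $Q=0$.

Now view $\Mb_{2,1}$ as the universal curve over $\Mb_2$. The cotangent
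line $L$ at the marking is the relative dualizing sheaf, and $Z_2$
parameterizes the separating nodes. Let $G$ be a nonzero section of
$\lambda^a\otimes L^c$, with $c\geq0$, and let $\mu$ be its multiplicity
along $Z_2$. We claim $\mu\leq c+\frac{2a}{5}$. Squaring $G$ doubles $a$,
$c$ and $\mu$, so we may assume $c$ is even.

On a smooth curve $w^2=R(x)$, the hyperelliptic involution fixes $G$, as
every automorphism does, and it acts trivially on $\lambda$. The
invariant $c$-fold differentials are the $A(x)(dx/w)^c$ with
$\deg A\leq c$. These are exactly the forms of degree $c$ in $dx/w$ and
$x\,dx/w$. So $G$ is the image of a unique rational section $P$ of
$\Sym^c\E\otimes\lambda^a$, regular on $M_2$. Let $e\in\mathbb{Z}$ be the
order of $P$ along $\Delta_1$. By (i), $P^2/\chi_{10}^{\,e}$ is a nonzero
holomorphic section of $\Sym^{2c}\E\otimes\lambda^{2a-10e}$ on $A_2$. By
(ii),
$$e\leq a/5.$$

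Near the node of a general curve $E_1\cup E_2$ in $\Delta_1$, the
universal curve is $t_1t_2=u$, where $u$ is an equation for $\Delta_1$
and $t_i$ restricts to a coordinate on $E_i$. Choose a frame
$\omega_1,\omega_2$ of $\E$ such that, over $\Delta_1$, the form
$\omega_i$ is a nonzero holomorphic differential on $E_i$ and is zero on
the other component. In the frame $dt_1/t_1=-dt_2/t_2$ of $L$, the form
$\omega_i$ is then $t_i$ times a unit. We have
$$G=(t_1t_2)^e\,P_0(\omega_1,\omega_2),$$
where $P_0$ is a form of degree $c$ with holomorphic coefficients, not
all divisible by $u$. Therefore $\mu=2e+c$, and the claim follows.

\vspace{10pt}
\noindent{\bf Lemma.} {\em A nonzero section of $\lambda^a\otimes L^c$ on
$\Mb_{2,1}$ has multiplicity at most $c+\frac{2a}{5}$ along $Z_2$.}

\section{Calculation}
Expand $F$ along $Z_g$, with $t_i$ smoothing the node at which the $i$th
tail is attached. The multiplicity $m$ is the least total degree in $t$
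of a nonzero term. Fix an exponent $n$ with $f_n\neq0$ and
$n_1+\dots+n_g=m$. It is minimal, so $f=f_n$ is a global section
\eqref{coef} on $Z_g$.

We first vary a tail. On $Z_g$, the bundle $\lambda$ is the product of
the Hodge lines of the tails, and on $\Mb_{1,1}$ the cotangent line equals
the Hodge line. With the other factors fixed at a general point, $f$ is
thus a nonzero modular form of weight $a+n_i$ for $\SL_2(\mathbb{Z})$ in
the $i$th tail. Where this tail becomes nodal, take the parameter $q$
smoothing its node as one of the coordinates $y$. Then $q^b$ divides $F$,
and hence divides $f$. The valence formula gives
$$12b\leq a+n_i.$$
Summing over $i$ proves the left half of \eqref{main}.

For $g=2$, the right half of \eqref{main} is the Lemma with $c=0$. For
$g\geq3$, we vary the spine. Fix general tails, attach them at distinct
points $x_1,\dots,x_g\in\C$, and put the marking at $\infty$. After
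trivializing the fixed lines which come from the tails,
$$f=\varphi(x_1,\dots,x_g)\,(dx_1)^{n_1}\cdots(dx_g)^{n_g}$$
for a nonzero function $\varphi$, regular away from the diagonals.
Rescaling all the $x_i$ gives an isomorphic curve, so $\varphi$ is
homogeneous of degree $-m$.

We claim that $\varphi$ has a pole of order at most $\frac{2a}{5}$ on each
diagonal. After renumbering, consider $s=x_1-x_2\to0$. The first two
tails move onto a new rational component with coordinate $(x-x_2)/s$, and
$s$ is a smoothing parameter for the new node. Let $c\geq0$ be the order
of $f$ along this boundary divisor of $Z_g$. There, the cotangent lines at
$x_1$ and $x_2$ are framed by $dx_1/s$ and $dx_2/s$. So the pole of
$\varphi$ has order at most $n_1+n_2-c$.

At a general point of the same divisor, choose coordinates
$(t_1,\dots,t_g,s,y)$ on $\Mb_{g,1}$, with $s$ smoothing the new node.
The monomial $s^ct^n$ occurs in $F$, and every monomial which occurs has
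degree at least $m$ in $t$. The new node cuts off a curve of genus $2$.
Apply Section \ref{lead} to the corresponding stratum
$$\{s=t_3=\dots=t_g=0\}=\Mb_{2,1}\times\Mb_{0,g}\times(\Mb_{1,1})^{g-2},$$
and choose a minimal exponent
$$(c',n_3',\dots,n_g')\leq(c,n_3,\dots,n_g).$$
The order in $(t_1,t_2)$ of its coefficient is at least
$$m-n_3'-\dots-n_g'\ \geq\ n_1+n_2.$$
Fix all factors except $\Mb_{2,1}$ at a general nearby point. By
\eqref{coef}, the coefficient becomes a nonzero section of
$\lambda^a\otimes L^{c'}$ on $\Mb_{2,1}$, with multiplicity at least
$n_1+n_2$ along $Z_2=\{t_1=t_2=0\}$. The Lemma gives
$$n_1+n_2-c\ \leq\ n_1+n_2-c'\ \leq\ \frac{2a}{5}\,,$$
as claimed.

Consequently,
$$\varphi\cdot\prod_{i<j}(x_i-x_j)^{2a/5}$$
is a nonzero homogeneous polynomial. Its degree
$\binom g2\frac{2a}{5}-m$ cannot be negative, which is the right half of
\eqref{main}. The outer terms of \eqref{main} now give $60b\leq(g+4)a$,
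and $a/b=\alpha/\beta_0$.

\vspace{10pt}
\noindent{\bf Proposition} (Pandharipande \cite{P}){\bf .} {\em For every
$g\geq2$, an effective divisor on $\Mb_g$ of class
$\alpha\lambda-\sum_i\beta_i\delta_i$ with
$\alpha,\beta_i\in\mathbb{Q}_{>0}$ satisfies}
$$\frac{\alpha}{\beta_0}\geq\frac{60}{g+4}\,.$$
\vspace{0pt}

The proof in \cite{P}, also presented in the surveys \cite{CFM,Fa},
intersects $D$ with $\psi_1^{3g-3}$ on $\Mb_{g,1}$. It is brief, but it
rests on the nefness of $\psi_1$, the Grothendieck--Riemann--Roch formula
for Hodge integrals, the value of $\int\psi_1^{3g-2}$, and a Virasoro
constraint from the Witten--Kontsevich theorem. None of these enters
above. In genus greater than $2$, we used only the local description of
the boundary.

\section{Other bounds}
Each $t_i^{N\beta_1}$ divides $F$, so $m\geq gN\beta_1$. The right half
of \eqref{main} therefore also yields
$$\frac{\alpha}{\beta_1}\geq\frac{5}{g-1}\,.$$
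In genus $2$, the relation $10\lambda=\delta_0+2\delta_1$ shows that this
inequality and the Proposition are both sharp.

The study of lower bounds for slopes goes back to Harris and Morrison
\cite{HMo}, who used families of branched covers. Bakker and Grushevsky
\cite{BG} have recently shown that the slope of $\Mb_g$ has order
$(\log g)^{-2}$. Their lower bound comes from curvature estimates on
plumbing disks and a theorem of Buser and Sarnak. It is stronger than the
Proposition for large $g$. Its constant is not specified, so it does not
give the Proposition in every genus.

\section{Acknowledgments}
Several ingredients are borrowed. Restriction of divisors to flag curves
and to tails of genus $2$ was used by Eisenbud and Harris \cite{EH} to
find the Brill--Noether class. The inequality $12b\leq a+n_i$ is a version
of the test by a pencil of elliptic tails, familiar from Harris and
Mumford \cite{HMu}. The passage from binary forms on genus $2$ curves to
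vector-valued Siegel forms, with powers of $\chi_{10}$ correcting the
order along $\Delta_1$, is that of Cl\'ery, Faber and van der Geer
\cite{CFG}, who extended the work of Igusa. The contribution here is the
upper bound in \eqref{main}, obtained by combining these ideas one pair of
tails at a time.

\end{document}
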